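\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\UU}{{\mathcal U}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf L}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\bos}{{\mathrm{bos}}}
\newcommand{\dbos}{{\mathrm{dbos}}}
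\newcommand{\red}{{\mathrm{red}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\ob}{ob}

\title[Derived bosonization and supergrassmannians]{Derived bosonization and embeddings of superschemes into supergrassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a superscheme of finite type over a field of characteristic zero, with arbitrary singularities, embeds into a supergrassmannian if and only if its derived bosonization has an ample line bundle. In even dimension at most $2$ one can use the ordinary bosonization instead. We show that this fails in all higher dimensions, and that no fixed truncation of the derived bosonization detects embeddability.
\end{abstract}

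\maketitle

\section{Introduction}

Projective superspaces are too small to serve as the ambient spaces of algebraic supergeometry: already the supergrassmannian $G(1|1,2|2)$ does not embed into any of them (see \cite{Manin}, \cite{PS}). The natural substitutes are the supergrassmannians $G(a|b,m|n)$ themselves. Following \cite{P}, we call a superscheme {\it $a|b$-embeddable} if it embeds into $G(a|b,m|n)$ for some $m|n$, and {\it embeddable} if this holds for some $a|b$. The basic problem is to characterize embeddable superschemes intrinsically, in the way that ample line bundles characterize quasi-projective schemes.

An obvious necessary condition is that the bosonization $X_\bos$, obtained by setting all odd functions on $X$ to zero, be quasi-projective. Bruzzo, Hern\'andez Ruip\'erez and Polishchuk remark in the introduction to \cite{BHRP} that the interesting superschemes with projective bosonization all appear to be embeddable. They prove in \cite[Sec.\ 4.9]{BHRP} that a closed embedding exists exactly when there is an $\A^{0|r}$-fibration over $X$ with projective total space. This leaves the question of when such a fibration exists. Cacciatori, Noja and Re \cite{CNR} embedded the non-projected supervarieties of dimension $2|2$ over $\P^2$. Polishchuk \cite{P} gave criteria for $\Pi$-projectivity and obstructions to $1|1$-embeddability, and embedded further classes of supervarieties of dimension $2|2$.

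In this paper we solve the problem for all superschemes of finite type in characteristic zero. Although the question is classical, the answer involves a derived scheme. The functor $X\mapsto X_\bos$ has a derived version $X\mapsto X_\dbos$, computed by resolving $\OO_X$ by free superalgebras before killing the odd variables. The truncation of $X_\dbos$ is $X_\bos$, and its higher homotopy sheaves $\KK_i$ are coherent sheaves supported on the singular locus of $X$. Our main result (Theorem \ref{main-thm}) is the following.
\begin{quote}
{\it A superscheme $X$ is embeddable if and only if some ample line bundle on $X_\bos$ extends to $X_\dbos$. If this holds and $X$ has even dimension $d\ge 1$, then $X$ is $d|d$-embeddable.}
\end{quote}
Thus, once $X_\bos$ is quasi-projective, all the obstructions lie in the groups $H^{i+2}(X,\KK_i)$ with $1\le i\le d-2$. These groups vanish if $d\le 2$, and more generally if $X$ is a local complete intersection outside a closed subset of dimension at most $2$ (Corollary \ref{main-cor}). The theorem also gives a criterion with no derived geometry in its statement: $X$ is embeddable if and only if it has a vector bundle $E$ such that the even part of $E|_{X_\bos}$ has ample determinant. This is parallel to the criterion for projectivity in terms of line bundles (\cite{LPW}, \cite[Prop.\ A.2]{FKP}).

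For smooth $X$ no derived structure appears, but in general it cannot be avoided. For every $d\ge 3$ we construct a proper superscheme with bosonization $\P^d$ that has no nonconstant morphism to any smooth superscheme. We also construct a non-embeddable $X$ on which an ample line bundle passes all the obstructions except the last one, in $H^d(X,\KK_{d-2})$ (Theorem \ref{ex-thm}).

The main point is to construct an $\A^{0|r}$-fibration $Y\to X$ to which a given ample line bundle extends. The idea of killing the obstruction on such a fibration comes from \cite[Prop.\ 5.7(ii)]{P}, where this is done with one $\A^{0|1}$-torsor over a surface. For singular $X$ the fibration itself is obstructed, and there need not be any evident vector bundle on $X$ from which to build it. We therefore construct $Y$ and the line bundle together. To first order, $Y$ is given by an exact triangle $N\to W\to F^\vee$ on $X_\dbos$, where $N$ is the odd part of the cotangent complex of $X$ and $F$ is a vector bundle. The higher obstructions lie in $H^2(\La^qW)$ and $H^2(F\ot\La^{q+1}W)$ with $q\ge 2$. Making $W$ positive forces $F$ to be negative. However, linear resolutions let us make the two effects of the same size, and then the several factors of $W$ outweigh the single factor of $F$.

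Foundations of derived supergeometry, including bosonic reduction of derived superstacks, are developed in \cite{BHPR}. Ample line bundles on derived schemes were studied by Annala \cite{An1}, \cite{An2}, who also found non-projective derived schemes with projective truncation.

\medskip

\noindent
{\it Conventions.} We work over a field $k$ of characteristic zero. Superschemes are separated and of finite type over $k$ unless stated otherwise, and $d$ is the dimension of the underlying space of $X$. Embeddings are locally closed, hence closed when $X$ is proper. We write $\NN\subset\OO_X$ for the ideal generated by odd functions. Line bundles have rank $1|0$, and $\A^{0|r}$-fibrations are Zariski locally trivial. A line bundle on a superscheme or on a derived scheme is {\it ample} if it is ample on the reduced scheme. We use that a proper superscheme with an ample line bundle is projective (\cite{LPW}, \cite[Prop.\ A.2]{FKP}). For the basic theory of derived schemes see \cite{SAG}.

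\section{Derived bosonization}

\subsection{Definition and first properties}

For a superalgebra $A$ let $A_\bos$ be its quotient by the ideal generated by $A^-$. Applied termwise, this functor is left adjoint to the inclusion of simplicial commutative algebras into simplicial superalgebras. The inclusion preserves fibrations and weak equivalences for the model structures of \cite[II.4]{Q}. So there is a left derived functor
$$A_\dbos:=P_\bos,$$
where $P\to A$ is a free simplicial resolution, with generators of both parities.

\begin{lemma}\label{dbos-lem}
(i) One has $\pi_0(A_\dbos)=A_\bos$. If $A$ is purely even then $A_\dbos\simeq A$.

\noindent
(ii) The functor $A\mapsto A_\dbos$ commutes with derived tensor products, filtered colimits and localization at an even element.

\noindent
(iii) If $A$ is a superalgebra over a purely even algebra $S$, then $A_\dbos$ can be computed from a free simplicial resolution over $S$.

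\noindent
(iv) If $A$ is finitely generated, then each $\pi_i(A_\dbos)$ is a finitely generated $A_\bos$-module.
\end{lemma}

\begin{proof}
(i) A left adjoint commutes with coequalizers, and a purely even algebra has a resolution with even generators.

\noindent
(ii) A derived left adjoint commutes with homotopy colimits, and $A[f^{-1}]=A\Lot_{k[t]}k[t,t^{-1}]$.

\noindent
(iii) Choose a purely even free resolution $S'\to S$ and a free resolution $P'\to A$ over $S'$. Then $P=P'\ot_{S'}S$ is a free resolution over $S$, and $P_\bos=P'_\bos\ot_{S'}S\simeq P'_\bos$. Any two free resolutions over $S$ are homotopy equivalent.

\noindent
(iv) Finitely generated superalgebras are noetherian, so we can choose $P$ with every $P_i$ finitely generated. Then $\pi_i(P_\bos)$ is a subquotient of the noetherian ring $(P_i)_\bos$, which acts on it through $A_\bos$.
\end{proof}

Consequently, a superscheme $X$ functorially determines a derived scheme $X_\dbos$ with truncation $X_\bos$. We call it the {\it derived bosonization} of $X$. The unit of the adjunction is a morphism of derived superschemes $X_\dbos\to X$. We set $\KK_i=\pi_i\OO_{X_\dbos}$.

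Let us call $X$ {\it odd-regular} if locally $\NN$ is generated by odd functions $\theta_1,\ldots,\theta_n$ such that $\OO_X$ is flat over the exterior algebra $k[\theta_1,\ldots,\theta_n]$. Smooth superschemes have this property. So do {\it local complete intersections}, by which we mean superschemes locally cut out in a smooth one by a regular sequence of even functions. Indeed, if $A$ is flat over $k[\theta]$ then $A/(\theta)\simeq\theta_1\cdots\theta_nA$. Hence an even non-zero-divisor $f\in A$ remains one in $A/(\theta)$, and $A/(f)$ is again flat over $k[\theta]$.

\begin{lemma}\label{reg-lem}
(i) If $X$ is odd-regular then $X_\dbos=X_\bos$.

\noindent
(ii) An $\A^{0|r}$-fibration $Y\to X$ induces an equivalence $Y_\dbos\simeq X_\dbos$.
\end{lemma}

\begin{proof}
Since $k[\theta]$ is free, $k[\theta]_\dbos=k$. Now apply Lemma \ref{dbos-lem}(i),(ii) to $A\Lot_{k[\theta]}k=A_\bos$ in the first case, and to $A\ot k[\theta]$ in the second.
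\end{proof}

\subsection{A simplicial model}

We regard sheaves on $X$ as sheaves on the basis of affine open subsets.

\begin{lemma}\label{model-lem}
There is a presheaf $R$ of simplicial superalgebras on $X$ with an augmentation $R\to\OO_X$, having the following properties. Let $I\subset R$ be the ideal generated by odd elements, and set $\BB=R/I$, $N=I/I^2$.
\begin{enumerate}
\item[(a)] Each $R_n(U)$ is isomorphic to the exterior algebra of a free $\BB_n(U)$-module.
\item[(b)] An element of $\BB_n(U)$ is invertible if and only if its image in $\OO_{X_\bos}(U)$ is invertible.
\item[(c)] $\BB$ represents $\OO_{X_\dbos}$, and $N$ represents a quasicoherent module on $X_\dbos$ with coherent homotopy sheaves.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ be the standard functorial free resolution of $A=\OO_X(U)$ (see \cite[I.1.5]{Ill}). Define $R_n(U)$ by inverting all even elements of $P_n$ whose image in $A$ is invertible. Odd elements generate nil ideals, so it suffices to invert polynomials in the even generators. This gives (a) and (b).

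We claim that $P_\bos\to\BB(U)$ is a weak equivalence. It is an isomorphism on $\pi_0$, since the inverted elements are already units there. Since it is termwise a localization, we have $\BB(U)\Lot_{P_\bos}\BB(U)\simeq\BB(U)$. Thus its cone $Q$ satisfies $Q\Lot_{P_\bos}\BB(U)=0$. The lowest nonzero homotopy group of $Q$ would survive in this tensor product, so $Q=0$.

Finally, $N(U)$ is the odd part of $\Om_{P/k}\ot_P\BB(U)$, that is, of the pullback to $A_\dbos$ of the cotangent complex of $A$. The cotangent complex commutes with localization, so $N$ is quasicoherent. Computing it from a resolution with finitely generated terms gives coherence, as in Lemma \ref{dbos-lem}(iv).
\end{proof}

We forget the parity of $N$ and treat it as an ordinary module. Finite type was used only for coherence, so $\BB$ is defined for every superscheme over $k$.

By (b), the simplicial abelian group of units $\BB^*$ is the union of the invertible components of $\BB$. Thus $\pi_0\BB^*=\OO_{X_\bos}^*$, $\pi_i\BB^*=\KK_i$ for $i>0$, and $\Pic(X_\dbos)=H^1(X,\BB^*)$. We get an exact sequence
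\begin{equation}\label{pic-seq}
\Pic(X_\dbos)\to\Pic(X_\bos)\to H^2(X,\tau_{\ge1}\BB^*).
\end{equation}
The last group has a finite filtration whose quotients are subquotients of the groups $H^{i+2}(X,\KK_i)$, $1\le i\le d-2$.

\section{Positive modifications of a complex}

In this section $Z$ is a derived scheme with coherent homotopy sheaves and an ample line bundle $\OO(1)$, whose truncation is projective of dimension $d$. We work in the stable $\infty$-category of quasicoherent complexes on $Z$, so tensor products are derived and $H^j(M)=\Hom(\OO,M[j])$. Recall that $M$ is {\it connective} if $\pi_iM=0$ for $i<0$.

\begin{prop}\label{pos-prop}
Let $N$ be a connective complex with coherent homotopy sheaves. Then there are a vector bundle $F$ of constant rank and an exact triangle
$$N\to W\to F^\vee\to N[1]$$
such that $H^j(W^{\ot q})=H^j(F\ot W^{\ot q})=0$ for all $j>0$ and $q\ge2$.
\end{prop}

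\begin{proof}
The spectral sequence $H^p(\pi_iM)\Rightarrow H^{p-i}(M)$, in which $0\le p\le d$, together with Serre's theorems gives two facts.
\begin{enumerate}
\item[(V1)] If $\pi_iM=0$ for $i<d$, then $H^j(M)=0$ for $j>0$.
\item[(V2)] Let $M$ be connective with coherent homotopy sheaves. For $t\gg0$ one has $H^j(M(t))=0$ for $j>0$, and there is a map from a finite sum of copies of $\OO(-t)$ to $M$ that is surjective on $\pi_0$.
\end{enumerate}
The second assertion of (V2) follows from the first one applied to $\tau_{\ge1}M$. After replacing $\OO(1)$ by a power, we can therefore assume that it is the pullback of $\OO(1)$ under a morphism $Z\to\P^n$.

For $a\in\Z$ let $\CC(a)$ be the class of finite iterated extensions of the objects $\OO(t)[i]$ with $t\ge a$ and $i\ge0$. Its objects are perfect and connective, and $\CC(a)\ot\CC(b)\subset\CC(a+b)$. By (V2), there is $a_0$ such that the objects of $\CC(a_0)$ have no cohomology in positive degrees.

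\medskip
\noindent
{\bf Step 1}. We construct maps $0=N_{-1}\to N_0\to\ldots\to N_d\to N$ such that
\begin{itemize}
\item $\cone(N_{i-1}\to N_i)=P_i[i]$, where $P_i$ is a finite sum of line bundles $\OO(t)$;
\item $\cone(N_i\to N)$ has no homotopy sheaves in degrees $\le i$.
\end{itemize}
Given $N_{i-1}$, set $C=\cone(N_{i-1}\to N)$. By (V2) there is a map $P_i[i]\to C$ that is surjective on $\pi_i$, and we take $N_i=N\times_CP_i[i]$. We fix these choices and set $N'=N_d$.

\medskip
\noindent
{\bf Step 2}. For $m\ge1$ the ideal $(x_0,\ldots,x_n)^m\subset k[x_0,\ldots,x_n]$ has a graded free resolution of length $n$ whose $j$th term is generated in degree $m+j$ (an Eagon--Northcott complex \cite{EN}). Sheafifying and dualizing, we get an exact sequence on $\P^n$,
$$0\to\OO\to\OO(m)^{\oplus b_0}\to\OO(m+1)^{\oplus b_1}\to\ldots\to\OO(m+n)^{\oplus b_n}\to0.$$
The stupid truncations of this resolution give a finite increasing filtration of $\OO_Z$, with graded piece $\OO(m+j)^{\oplus b_j}[-j]$ in index $-j$. Tensor it with the filtration of Step 1. This gives a finite increasing filtration of $N'=N'\ot\OO_Z$ whose graded piece in index $s$ is $Q_s[s]$, where
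$$Q_s=\bigoplus_{i-j=s}P_i(m+j)^{\oplus b_j}.$$
All the $Q_s$ are sums of line bundles $\OO(t)$ with $|t-m|\le c$, for a constant $c$ {\it independent of $m$}.

Let $S\to N'$ be the term of index $-1$ of this filtration, and let $W'$ be the cone of this map. We have an exact triangle
$$N'\to W'\to S[1]\to N'[1].$$
The object $W'$ is an iterated extension of the $Q_s[s]$ with $s\ge0$. The dual $F$ of $S[1]$ is an iterated extension of the $Q_s^\vee[-s-1]$ with $s\le-1$. Therefore
$$W'\in\CC(m-c),\qquad F\in\CC(-m-c).$$
In particular $F$ is connective. So is $F^\vee=S[1]$, being the cone of a map of connective complexes. A connective perfect complex with connective dual has Tor-amplitude $[0,0]$. Hence $F$ is a vector bundle. Its rank is an alternating sum of ranks of the $Q_s$, so it is constant.

Choose $m\ge\max(1,c,a_0+3c)$. Then for every $q\ge2$ both $(W')^{\ot q}$ and $F\ot(W')^{\ot q}$ belong to $\CC(m-3c)\subset\CC(a_0)$, so they have no cohomology in positive degrees.

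\medskip
\noindent
{\bf Step 3}. Let $W$ be the pushout of $N\leftarrow N'\to W'$. Then $\cone(N\to W)=F^\vee$, while $\cone(W'\to W)=\cone(N'\to N)$ has no homotopy sheaves in degrees $\le d$. Since $W'$, $W$ and $F$ are connective, the same is true for the cones of
$$(W')^{\ot q}\to W^{\ot q}\qquad\text{and}\qquad F\ot(W')^{\ot q}\to F\ot W^{\ot q}.$$
The required vanishing follows from Step 2 and (V1).
\end{proof}

\section{Construction of $\A^{0|r}$-fibrations}

\begin{theorem}\label{fibr-thm}
Let $X$ be a proper superscheme and $L$ an ample line bundle on $X_\dbos$. Then there are an $\A^{0|r}$-fibration $Y\to X$ and a line bundle on $Y$ whose restriction to $Y_\bos=X_\bos$ is $L|_{X_\bos}$. In particular, $Y$ is projective.
\end{theorem}

We will obtain the fibration and the line bundle from a single torsor. As in Green's classification of supermanifolds \cite{Green}, we filter the structure group by the order of vanishing in the odd variables.

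\subsection{The structure group}

Fix $r$ and let $\xi=(\xi_1,\ldots,\xi_r)$ be odd variables. For a superalgebra $A$ set
$$\GG(A)=(A[\xi]^+)^*\rtimes\Aut_A(A[\xi]),\qquad (u,\phi)(u',\phi')=(u\phi(u'),\phi\phi').$$
This is the automorphism group of the pair formed by the $A$-superalgebra $A[\xi]$ and its free module of rank $1|0$. Hence a Zariski $\GG(\OO_X)$-torsor is the same as an $\A^{0|r}$-fibration $Y\to X$ with a line bundle on $Y$. The restriction of this line bundle to $X_\bos$ is associated with the character
$$\chi:\GG(A)\to A_\bos^*,\qquad (u,\phi)\mapsto u\bmod J,$$
where $J\subset A[\xi]$ is the ideal generated by all odd elements.

For $q\ge1$ let $\GG^q(A)$ consist of the pairs $(u,\phi)$ with
$$u\equiv1\bmod J^q,\qquad \phi(\xi_i)\equiv\xi_i\bmod J^{q+1}\quad(1\le i\le r).$$
The second condition says that $\phi$ acts trivially on $A[\xi]/J^{q+1}$. All automorphisms preserve $J$, so $\GG^q(A)$ is the kernel of a homomorphism to $((A[\xi]/J^q)^+)^*\rtimes\Aut_A(A[\xi]/J^{q+1})$. Thus it is a normal subgroup, functorial in $A$.

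\begin{lemma}\label{group-lem}
Assume that $A$ is isomorphic to the exterior algebra of a free module over $C=A_\bos$. Let $I=\ker(A\to C)$, and set $N_A=I/I^2$ and $W_A=J/J^2=N_A\oplus C^r$.

\noindent
(i) One has $\GG(A)/\GG^1(A)=C^*\times H(A)$, where $H(A)=\Hom_C(C^r,N_A)\rtimes\GL_r(C)$ is the group of automorphisms of $W_A$ that are the identity on $N_A$.

\noindent
(ii) If $q$ is odd then $\GG^q(A)=\GG^{q+1}(A)$. If $q\ge2$ is even then, functorially in $A$,
$$\GG^q(A)/\GG^{q+1}(A)\simeq\La^qW_A\oplus\Hom_C(W_A/N_A,\La^{q+1}W_A).$$
The conjugation action of $\GG(A)$ on this group is induced by the natural action of $H(A)$.
\end{lemma}

\begin{proof}
An even element of $A[\xi]$ is invertible if it is invertible modulo the nil ideal $J$. Any odd elements $\phi(\xi_i)$ define an endomorphism $\phi$ of $A[\xi]$, and $\phi$ is an automorphism if it is invertible on $W_A/N_A=C^r$. Indeed, $\phi$ is then invertible on the associated graded of the $\xi$-adic filtration of $C[\xi]$. So it is an endomorphism of a free $A$-module of finite rank that is invertible modulo the nil ideal $I$. This proves (i).

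For (ii), note that $J^q/J^{q+1}=\La^qW_A$ has the parity of $q$. Since $u-1$ is even and $\phi(\xi_i)-\xi_i$ is odd, this settles the case of odd $q$. Let $q$ be even and $(u,\phi)\in\GG^q(A)$. The identity
$$\phi(ab)-ab=(\phi(a)-a)\phi(b)+a(\phi(b)-b)$$
shows that $\phi-1$ maps $J^2$ to $J^{q+2}$. It is also $A$-linear and kills $I$. So it induces a $C$-linear map $W_A/N_A\to\La^{q+1}W_A$. We send $(u,\phi)$ to $(u-1,\phi-1)$. This is a homomorphism, because $\phi$ acts trivially on each $J^a/J^{a+1}$ and $J^{2q}\subset J^{q+1}$. Its kernel is $\GG^{q+1}(A)$, and it is surjective by the first paragraph.

Conjugation by $(1,\psi)$ sends $(u,\phi)$ to $(\psi(u),\psi\phi\psi^{-1})$, which gives the natural action. Conjugation by $(v,1)$ sends it to $(uv\phi(v)^{-1},\phi)$. This is trivial on the quotient, since $\phi(v)\equiv v\bmod J^{q+1}$.
\end{proof}

\subsection{Lifting torsors}

For a presheaf $K$ of simplicial groups on $X$, a {\it $K$-torsor} means a global section of the sheaf of spaces associated with the presheaf of classifying spaces $BK$. We use the standard formalism of such torsors (see \cite{NSS1}, \cite{NSS2}). For a sheaf of discrete groups this is the usual notion. If $K$ represents the automorphisms of an object of a stack of $\infty$-categories, then $K$-torsors correspond to objects locally isomorphic to the given one. If $K$ acts on a presheaf of simplicial modules $M$, then a $K$-torsor $\TT$ defines a twisted form $M_\TT$. Twisting commutes with direct sums, derived tensor products and duals of vector bundles.

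\begin{lemma}\label{lift-lem}
Let $1\to M\to K'\to K\to1$ be an exact sequence of presheaves of simplicial groups, with $M$ abelian. If $\TT$ is a $K$-torsor with $H^2(X,M_\TT)=0$, then $\TT$ lifts to a $K'$-torsor.
\end{lemma}

\begin{proof}
Use the Eilenberg--Mac Lane model for classifying spaces, which preserves fiber products and sends surjections to surjective fibrations. Then $B(M\rtimes K)\to BK$ is an abelian group object over $BK$ with fiber $BM$. The homomorphism
$$(M\rtimes K)\times_KK'\to K',\qquad((x,g),g')\mapsto xg',$$
makes $BK'\to BK$ a principal homogeneous space for it. Sheafifying and pulling back by $\TT$, we find that the sheaf of lifts of $\TT$ is a torsor for $B(M_\TT)$. Such torsors are classified by $H^1(X,M_\TT[1])=H^2(X,M_\TT)$, so this one has a section.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibr-thm}]
Let $R$, $\BB$ and $N$ be as in Lemma \ref{model-lem}. Apply Proposition \ref{pos-prop} to $N$ on $Z=X_\dbos$. We get a triangle $N\to W\to F^\vee$, and we let $r$ be the rank of $F$. Evaluating $\GG$ and $\GG^q$ termwise on $R$ gives a tower of presheaves of simplicial groups
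$$K_q=\GG(R)/\GG^q(R),\qquad q\ge1.$$
By Lemma \ref{model-lem}(a), it is described by Lemma \ref{group-lem}.

\medskip
\noindent
{\bf Step 1}. We have $K_1=\BB^*\times H(R)$. Consider $W_R=N\oplus\BB^r$ as an object of the $\infty$-category of modules equipped with a map from $N$. Its space of endomorphisms is the simplicial set $\Hom_\BB(\BB^r,N\oplus\BB^r)$. The automorphisms form the union of the components on which the $r\times r$ block is invertible over $\pi_0\BB$. By Lemma \ref{model-lem}(b), this union is exactly $H(R)$.

Since $F^\vee$ is a vector bundle and $N$ is connective, our triangle splits over affine open subsets. So $N\to W$ is locally isomorphic to $N\to W_R$. Hence the pair $(L,\,N\to W)$ defines a $K_1$-torsor $\TT_1$. The twists of $W_R$ and $W_R/N$ by $\TT_1$ are $W$ and $F^\vee$.

\medskip
\noindent
{\bf Step 2}. Suppose that $\TT_1$ has been lifted to a $K_q$-torsor $\TT_q$. If $q$ is odd then $K_{q+1}=K_q$. If $q$ is even then the kernel of $K_{q+1}\to K_q$ is
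$$M=\La^qW_R\oplus\bigl((W_R/N)^\vee\ot\La^{q+1}W_R\bigr),$$
and $K_q$ acts on it through $H(R)$. In characteristic zero, exterior powers are equivariant direct summands of tensor powers. The termwise tensor powers of $W_R$ are the derived ones, since its terms are free modules. It follows that $M_{\TT_q}$ is a direct summand of
$$W^{\ot q}\oplus\bigl(F\ot W^{\ot(q+1)}\bigr).$$
By Proposition \ref{pos-prop}, $H^2(X,M_{\TT_q})=0$. By Lemma \ref{lift-lem}, $\TT_q$ lifts to $K_{q+1}$. Thus $\TT_1$ lifts to $K_q$ for every $q$.

\medskip
\noindent
{\bf Step 3}. The ideal $J\subset\OO_X[\xi]$ is nilpotent, so $\GG^q(\OO_X)=1$ for large $q$. For such $q$ the augmentation $R\to\OO_X$ induces a homomorphism $K_q\to\GG(\OO_X)$. The torsor induced from $\TT_q$ gives an $\A^{0|r}$-fibration $Y\to X$ with a line bundle. The character $\chi$ is functorial and factors through $\GG/\GG^1$. So the restriction of this line bundle to $X_\bos$ is induced from $\TT_1$ by $K_1\to\BB^*\to\OO_{X_\bos}^*$, that is, it is $L|_{X_\bos}$.
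\end{proof}

\section{Embeddability}

\subsection{Criterion for embeddability}

\begin{theorem}\label{main-thm}
For a superscheme $X$ of even dimension $d\ge1$ the following are equivalent:
\begin{enumerate}
\item $X$ is embeddable into some supergrassmannian;
\item there is a vector bundle $E$ on $X$ such that the even part of $E|_{X_\bos}$ has ample determinant;
\item $X_\dbos$ has an ample line bundle;
\item there is an $\A^{0|r}$-fibration over $X$ whose total space embeds into a projective superspace;
\item $X$ is $d|d$-embeddable.
\end{enumerate}
\end{theorem}

We need two more ingredients. The first one, apart from the bound on the rank, is due to \cite[Sec.\ 4.9]{BHRP}. The bound comes from Serre's device of dividing a globally generated bundle by general sections.

\begin{lemma}\label{rank-lem}
Let $X$ be proper of even dimension $d\ge1$, and let $p:Y\to X$ be an $\A^{0|r}$-fibration with $Y$ projective. Then $X$ is $d|d$-embeddable.
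\end{lemma}

\begin{proof}
Consider the following property of a vector bundle $E$ on $X$:
\begin{enumerate}
\item[$(*)$] the map $H^0(X,E)\ot\bar k\to H^0(\Sigma,E|_\Sigma)$ is surjective for every closed subsuperscheme $\Sigma\subset X_{\bar k}$ of length at most $2$.
\end{enumerate}
Here length means the total dimension of the ring of functions.

In a projective superspace, the sections of $\OO(t)$ surject onto the sections over any finite subsuperscheme of length at most $t$. Indeed, in an affine chart containing it, the images of the polynomials of degree $\le j$ increase strictly with $j$ until they fill the ring of functions. Since $p^{-1}(\Sigma)$ has length at most $2^{r+1}$, the bundle $p_*\OO_Y(2^{r+1})$ satisfies $(*)$. A direct sum of copies of this bundle and of its parity shift gives a bundle $E$ satisfying $(*)$, of rank $a|b$ with $a,b\ge d$.

The even sections of $E$ generate the even part of $E|_{X_\red}$. If $a>d$, a general even section therefore vanishes at no point and defines a subbundle $\OO_X\subset E$. The quotient has rank $(a-1)|b$, and $(*)$ passes to quotients. The same argument applies to odd sections. So we can assume that $E$ has rank $d|d$.

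Let $f$ be the morphism from $X$ to the supergrassmannian of $d|d$-dimensional quotients of $H^0(X,E)$ defined by $E$. If $f$ contracted some $\Sigma$ of length $2$ to a point, the map in $(*)$ would have image of total dimension $2d$, while its target has total dimension $4d$. Thus $f$ is injective on geometric points and on even and odd tangent vectors. Being proper, it is finite, and hence a closed embedding by Nakayama's lemma.
\end{proof}

The second ingredient is needed only when $X$ is not proper.

\begin{lemma}\label{comp-lem}
If $X_\dbos$ has an ample line bundle, then $X$ is a dense open subsuperscheme of a proper superscheme $\overline X$ such that $\overline X_\dbos$ has an ample line bundle.
\end{lemma}

\begin{proof}
Let $L$ be ample on $X_\dbos$. Embed $X_\red$ into a projective space by a power of $L$, take the closure, and blow up the boundary. We get a dense open embedding $j:X_\red\to T$ into a reduced projective scheme, whose complement is the support of an effective Cartier divisor. After replacing $L$ by a power, $L|_{X_\red}$ extends to an ample line bundle $L_0$ on $T$. Set
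$$\cA=j_*\OO_X\times_{j_*\OO_{X_\red}}\OO_T.$$
Since $j$ is affine, $\cA$ is an extension of $\OO_T$ by the nilpotent ideal $j_*\mathfrak n$, where $\mathfrak n$ is the nilradical of $\OO_X$. The fiber product commutes with localization. Hence $X_\infty=(T,\cA)$ is a superscheme, usually not of finite type, which contains $X$ as an open subset.

\medskip
\noindent
{\bf Step 1}. We show that $L_0$ extends to $(X_\infty)_\dbos$. Let $\BB$ be the simplicial model for $X_\infty$, and let $\UU=\ker(\BB^*\to\OO_T^*)$. The obstruction to extending $L_0$ is a class $o\in H^2(T,\UU)$. Its restriction to $X$ vanishes because of $L$.

Let $U\subset T$ be an affine open subset on which the boundary has an equation. Lift this equation to an even element $f$ of $A=\cA(U)$, and map $k[t]$ to $A$ by $t\mapsto f$. Since $f$ acts invertibly on $j_*\mathfrak n$, the map $A\to\OO_T(U)$ becomes an equivalence after applying $-\Lot_{k[t]}k[t]/(t)$. By Lemma \ref{dbos-lem}(i),(ii), so does $A_\dbos\to\OO_T(U)$. Thus $f$ acts invertibly on $\pi_i(A_\dbos)$ for $i>0$ and on the nilradical of $A_\bos$.

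Filtering by powers of the nilradical, we see that each $\pi_i\UU$ is a finite iterated extension of quasicoherent $\OO_T$-modules $\mathcal F$ with $\mathcal F=j_*j^*\mathcal F$. Such sheaves have the same cohomology on $T$ and on $X$, since $j$ is affine. As both spaces have finite cohomological dimension, $H^2(T,\UU)\to H^2(X,\UU)$ is an isomorphism. Therefore $o=0$.

\medskip
\noindent
{\bf Step 2}. We approximate $X_\infty$ by proper superschemes. By \cite[Thm.\ C.9]{TT}, the quasi-compact separated scheme $(T,\cA^+)$ is a filtered inverse limit of $k$-schemes $S_\mu$ of finite type with affine transition maps. Replace each $S_\mu$ by the schematic image of $(T,\cA^+)$ in it. On each member of a finite affine cover, the rings of the $S_\mu$ are then subrings exhausting the ring of $\cA^+$. For large $\mu$ they surject onto the finitely generated ring of $\OO_T$, with nilpotent kernel. Fix such a $\mu$. Then $S_\mu$ has reduced scheme $T$, and $\cA$ is a quasicoherent superalgebra on $S_\mu$.

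Write $\cA$ as the filtered union of its finitely generated quasicoherent $\OO_{S_\mu}$-subsuperalgebras $\cA_\lambda$. Each $X_\lambda=(T,\cA_\lambda)$ is of finite type with reduced scheme $T$, hence proper. For large $\lambda$ we have $\cA_\lambda|_X=\OO_X$, since $X$ is of finite type.

Define $\UU_\lambda$ and $o_\lambda\in H^2(T,\UU_\lambda)$ for $X_\lambda$ as in Step 1. By Lemma \ref{dbos-lem}(ii), the map $\varinjlim\UU_\lambda\to\UU$ is an isomorphism on homotopy sheaves. Cohomology on the finite-dimensional noetherian space $T$ commutes with filtered colimits. The compatible classes $o_\lambda$ map to $o=0$, so $o_\lambda=0$ for large $\lambda$. We take $\overline X=X_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}]
(1)$\implies$(2). Let $\mathcal S$ be the universal subbundle on $G(a|b,m|n)$. On the bosonization $G(a,m)\times G(b,n)$, the even part of $\mathcal S^\vee\oplus\Pi\mathcal S^\vee$ has determinant $\OO(1)\boxtimes\OO(1)$. Restrict this bundle to $X$.

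\noindent
(2)$\implies$(3). Since $X_\dbos$ is purely even, the pullback of $E$ to it is the direct sum of an even and an odd vector bundle. The determinant of the even summand is ample.

\noindent
(3)$\implies$(4),(5). Both conclusions pass to open subsets, so by Lemma \ref{comp-lem} we can assume that $X$ is proper. Now apply Theorem \ref{fibr-thm} and Lemma \ref{rank-lem}.

\noindent
(4)$\implies$(3). Apply the implication (1)$\implies$(3) to the total space and use Lemma \ref{reg-lem}(ii).

\noindent
The implication (5)$\implies$(1) is trivial.
\end{proof}

\subsection{Cases when the ordinary bosonization suffices}

\begin{cor}\label{main-cor}
Assume that $H^{i+2}(X,\KK_i)=0$ for $1\le i\le d-2$. Then $X$ is embeddable if and only if $X_\bos$ is quasi-projective. The assumption holds if $d\le2$, and more generally if $X$ is odd-regular (for example, a local complete intersection) outside a closed subset of dimension at most $2$.
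\end{cor}

\begin{proof}
If $d=0$ then $X$ is affine and there is nothing to prove. Otherwise the first assertion follows from \eqref{pic-seq} and Theorem \ref{main-thm}. By Lemma \ref{reg-lem}(i), the sheaves $\KK_i$ with $i>0$ vanish on the odd-regular locus. This gives the second assertion.
\end{proof}

\begin{example}
Let $X(S,V,e)$ be the Calabi--Yau supervariety of dimension $2|2$ associated in \cite[Ex.\ 5.5]{P} with a smooth projective surface $S$, a rank $2$ bundle $V$ with $\det V\simeq\omega_S$, and a class $e\in H^1(S,\Om^1_S)$. Its embeddability is raised as a question in \cite[Sec.\ 5.2]{P}. By Theorem \ref{main-thm} it is always $2|2$-embeddable, while by \cite[Ex.\ 5.5]{P} it need not be $1|1$-embeddable.
\end{example}

\section{Non-embeddable superschemes with projective bosonization}

We call a morphism {\it constant} if it maps the underlying space to a point.

\begin{theorem}\label{ex-thm}
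Let $d\ge3$.

\noindent
(i) There is a proper superscheme $X$ with $X_\bos=\P^d$ such that every morphism from $X$ to a smooth superscheme is constant.

\noindent
(ii) There is a proper superscheme $X$ with $X_\red=\P^d$ such that every morphism from $X$ to a smooth superscheme is constant, although the truncation $\tau_{\le d-3}X_\dbos$ has an ample line bundle.
\end{theorem}

Part (i) shows that the bound $2$ in Corollary \ref{main-cor} is sharp. Since $H^{i+2}(X,\KK_i)=0$ for $i>d-2$, one can replace $X_\dbos$ by $\tau_{\le d-2}X_\dbos$ in Theorem \ref{main-thm}. Part (ii) shows that one cannot truncate further.

\subsection{Criterion for non-embeddability}

Assume that $\NN^3=0$. Then $V=\OO_X^-$ and $\NN^2$ are $\OO_{X_\bos}$-modules. The exact sequence $0\to\NN^2\to(\OO_X^+)^*\to\OO^*_{X_\bos}\to1$ and the product of odd functions give maps
$$\ob:\Pic(X_\bos)\to H^2(X,\NN^2),\qquad \mu:H^2(X,V\Lot_{\OO_{X_\bos}}V)\to H^2(X,\NN^2).$$

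\begin{lemma}\label{nonemb-lem}
Assume that $\NN^3=0$, $X_\red=\P^d$, the map $\ob$ is injective, and $\mu=0$. Then every morphism $f$ from $X$ to a smooth superscheme $Y$ is constant.
\end{lemma}

\begin{proof}
The morphism $f$ factors through the subsuperscheme $Y'\subset Y$ defined by $\NN_Y^3$. The sheaf $V_Y=\NN_Y/\NN_Y^2$ is a vector bundle on $Y_\bos$, and the product $V_Y\ot V_Y\to\NN_Y^2/\NN_Y^3=\La^2V_Y$ is a split surjection. So for $M\in\Pic(Y_\bos)$ the class $\ob(M)$, formed on $Y'$, lifts to $H^2(V_Y\ot V_Y)$. By naturality, $\ob(f^*M)$ comes from $H^2(E\ot E)$, where $E=f_\bos^*V_Y$. Since $E$ is locally free, the map $E\ot E\to\NN^2$ factors through $V\Lot V$. Thus $\ob(f^*M)=0$, and $f^*M$ is trivial.

We can assume that $Y$ is connected. Let $U$ be an affine neighborhood in $Y_\bos$ of a point $f(x)$. Since $Y_\bos$ is smooth and separated, the complement of $U$ is the support of an effective Cartier divisor. Its equation pulls back to a section of the trivial line bundle on $\P^d$ that is nonzero at $x$, hence everywhere. So $f$ maps $\P^d$ into the affine scheme $U$, and is constant.
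\end{proof}

\subsection{The examples}

Write $\OO$ and $\Om^i$ for the sheaves on $\P^d$. We use the Koszul resolution
\begin{equation}\label{koszul}
0\to C_{d-2}\to C_{d-3}\to\ldots\to C_0\to\Om^2\to0,\qquad C_j=\La^{j+3}(k^{d+1})\ot\OO(-j-3).
\end{equation}
Note that $H^*(\P^d,C_j)=0$ for $0\le j\le d-3$. On the standard cover, the cocycle $h_{ab}=d\log(x_a/x_b)$ represents $h=c_1(\OO(1))\in H^1(\Om^1)$, and $h^2\ne0$ in $H^2(\Om^2)$. It defines a cocycle of derivations
$$e_{ab}:\OO\to\Om^2,\qquad g\mapsto h_{ab}\wedge dg.$$
This is the cocycle that describes the $\Pi$-projective space modulo $\NN^3$ (see \cite{Noja} and the proof of \cite[Prop.\ 5.7]{P}). We keep this cocycle and change the odd functions.

\begin{proof}[Proof of Theorem \ref{ex-thm}]
(i) Consider the sheaf of $\OO$-superalgebras
$$\cA=\OO\oplus V_1\oplus V_2\oplus\Om^2,$$
where $V_1=C_0$ and $V_2=\OO$ are odd. The product $V_1\ot V_2\to\Om^2$ is the surjection in \eqref{koszul}, the product $V_2\ot V_1\to\Om^2$ is determined by supercommutativity, and all other products of the last three summands vanish. Composing $e_{ab}$ with the projection $\cA\to\OO$ gives derivations of $\cA$. Define $X$ by regluing $\cA$ along the automorphisms $1+e_{ab}$.

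Then $X_\bos=\P^d$, $\NN^2=\Om^2$ and $\NN^3=0$. The obstruction to extending a line bundle is, up to sign, the product of the class of $(e_{ab})$ with its first Chern class. Hence $\ob(\OO(n))=\pm nh^2$, and $\ob$ is injective. The map $\mu$ factors through $H^2(C_0)^{\oplus2}=0$. So Lemma \ref{nonemb-lem} applies.

\medskip
\noindent
(ii) {\bf Step 1: construction}. Set $w=d-3$ and $D=k[y_1,\ldots,y_w]/(y_1^2,\ldots,y_w^2)$, with the $y_l$ even. Make
$$V_1=C_w\oplus\ldots\oplus C_0$$
an $\OO\ot D$-module as follows: $y_l$ acts by the differential $C_{w-l+1}\to C_{w-l}$, and by zero on the other summands. Any product of two of these operators is zero, so this is a module structure. Let the $y_l$ act by zero on $V_2=\OO$ and on $\Om^2$. The map $V_1\to C_0\to\Om^2$ is then $D$-linear. As in (i), it defines a superalgebra
$$\cA=(\OO\ot D)\oplus V_1\oplus V_2\oplus\Om^2,$$
and the $e_{ab}$ give derivations of $\cA$ through the projection to $\OO$. Let $\eps$ be even with $\eps^2=0$. Define $X$ by regluing $\cA[\eps]$ along the automorphisms $1+\eps e_{ab}$.

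We have $X_\bos=\P^d\times\Spec D[\eps]$, $\NN^2=\Om^2[\eps]$ and $\NN^3=0$. The group $\Pic(X_\bos)$ is generated by $\OO(1)$, since $H^1(\P^d,\OO)=0$. As before, $\ob(\OO(n))=\pm n\eps h^2$, so $\ob$ is injective.

We grade $\cA[\eps]$ by the lattice with basis $u_1,\ldots,u_w,v_1,v_2$. Set $\delta=u_1+\ldots+u_w+v_1+v_2$, place the base ring $\OO$ in degree $0$, and put
\begin{gather*}
\deg y_l=u_l,\qquad \deg C_j=u_1+\ldots+u_{w-j}+v_1,\qquad\deg V_2=v_2,\\
\deg\Om^2=\delta,\qquad\deg\eps=-\delta.
\end{gather*}
The gluing maps have degree $0$, so $\OO_X$ is graded.

\medskip
\noindent
{\bf Step 2: vanishing of $\mu$}. We compute $V_1\Lot_{\OO\ot D}V_2$ using the minimal resolution of $k$ over $D$. This resolution has a basis of monomials in symbols $t_1,\ldots,t_w$, where $t_l$ has homological degree $1$ and degree $u_l$. Its differential is a signed sum of the operators that replace one factor $t_l$ by $y_l$. The part of degree $\delta$ of the tensor product has the term $C_j\cdot t_{w-j+1}\cdots t_w$ in homological degree $j$. Thus, up to signs,
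\begin{equation}\label{tor-eq}
(V_1\Lot_{\OO\ot D}V_2)_\delta=C:=[C_w\to\ldots\to C_0].
\end{equation}
The product $V_1\Lot_{\OO\ot D}V_2\to\Om^2$ factors through this direct summand, and $H^*(\P^d,C)=0$. Adjoining $\eps$ only tensors these complexes with $k[\eps]$, and the products $V_i\cdot V_i$ are zero. Hence $\mu=0$, and Lemma \ref{nonemb-lem} applies.

\medskip
\noindent
{\bf Step 3: the truncation}. The standard resolution of $\OO_X$ generated by homogeneous elements gives a graded model for $\OO_{X_\dbos}$. Let $\OO'$ be its subalgebra of degree $0$. We compute the homotopy sheaves of $\OO'$ on an affine open subset $U$ of a standard chart, using Lemma \ref{dbos-lem}, which holds with the same proof for graded superalgebras.

Choose a graded free simplicial resolution $P$ of $\cA(U)$ over $S=\OO(U)\ot D$. We can take generators whose degrees have nonnegative coordinates and positive total $v$-degree, with parity equal to that of the total $v$-degree. Then $\OO_X(U)_\dbos=P_\bos[\eps]$, and so
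$$\OO'(U)\simeq\OO(U)\oplus\eps\cdot(P_\bos)_\delta.$$
The parts $P^{(1)}$ and $P^{(2)}$ of $P$ of $v$-degrees $v_1$ and $v_2$ are free $S$-resolutions of $V_1(U)$ and $V_2(U)$. In $v$-degree $v_1+v_2$, the ideal generated by odd elements is $P^{(1)}\ot_SP^{(2)}$. Also $P_\delta\simeq\Om^2(U)$. Therefore \eqref{tor-eq} and \eqref{koszul} give
$$(P_\bos)_\delta\simeq\cone(C\to\Om^2)(U)\simeq C_{d-2}(U)[d-2].$$
Thus $\pi_0\OO'=\OO$ and $\pi_i\OO'=0$ for $0<i<d-2$. We obtain a homomorphism
$$\OO\simeq\tau_{\le d-3}\OO'\to\tau_{\le d-3}\OO_{X_\dbos},$$
that is, a morphism $\tau_{\le d-3}X_\dbos\to\P^d$ extending the projection $X_\bos\to\P^d$. The pullback of $\OO(1)$ is the required ample line bundle.
\end{proof}

\end{document}
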